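\documentclass[12pt]{article}
\usepackage{a4wide,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand\PP{{\mathcal P}}
\newcommand\RR{{\mathcal R}}
\newcommand\GG{{\mathcal G}}
\newcommand\HH{{\mathcal H}}
\newcommand\LL{{\mathcal L}}
\newcommand\MM{{\mathcal M}}
\newcommand\MC{\overline{\mathcal M}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Quasirandom forcing is undecidable\\ for oriented graphs with one cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented graph with $m$ edges is quasirandom-forcing if its density tends to $2^{-m}$ only in quasirandom sequences of tournaments. It is tournament Sidorenko if its limit density in tournaments is never below $2^{-m}$. Grzesik, I\v{l}kovi\v{c}, Kielak and Kr\'a\v{l} asked which orientations of cycles are quasirandom-forcing.

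We show that no effective classification exists once trees may be attached to the cycle: it is undecidable whether a connected oriented graph with a single cycle is quasirandom-forcing. It is also undecidable whether an oriented tree is tournament Sidorenko. Both results hold for graphs of bounded degree. They rest on a complete description of the leading terms that the density of a tournament Sidorenko tree can have at the random tournament: every non-negative homogeneous rational polynomial in signed densities of trees occurs, up to a positive factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large combinatorial object is quasirandom if counting small substructures does not distinguish it from a random one. For graphs, the theory goes back to R\"odl~\cite{Rod}, Thomason~\cite{Tho} and Chung, Graham and Wilson~\cite{CGW}, and one of its first discoveries was that very few counts are needed. For tournaments, where the theory was initiated by Chung and Graham~\cite{CG}, a single count can suffice. An oriented graph $H$ with $e(H)$ edges is \emph{quasirandom-forcing} if every sequence of tournaments of growing order in which the homomorphism density of $H$ tends to $2^{-e(H)}$ is quasirandom. A basic problem of the area is to determine which oriented graphs have this property.

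The answer is known when $H$ is a tournament. It must be transitive with at least four vertices, or one particular tournament with five vertices~\cite{BLSS,CPS,CR,Han}. A cyclically oriented cycle is quasirandom-forcing exactly when its length is $2$ modulo $4$~\cite{GKLV}. Our point of departure is the work of Grzesik, I\v{l}kovi\v{c}, Kielak and Kr\'a\v{l}~\cite{GIKK} on arbitrary orientations of cycles. They excluded odd cycles and settled all lengths up to ten. They asked whether there is a simple description for all lengths, and suggested that every quasirandom-forcing orientation of a cycle may have a spectral proof.

The problem is closely tied to an analogue of Sidorenko's property. An oriented graph $H$ is \emph{tournament Sidorenko} if its density in large tournaments is at least $2^{-e(H)}-o(1)$, and \emph{tournament anti-Sidorenko} if the density is at most $2^{-e(H)}$. Every quasirandom-forcing graph has one of these properties~\cite{FHMZ}. Zhao and Zhou~\cite{ZZ} proved a conjecture of Fox, Huang and Lee that describes the oriented graphs with both properties: they are forests built by a simple recursion. For the two properties separately, there are classifications of stars~\cite{FHMZ} and of paths with at most five edges~\cite{HMNTW}, as well as sufficient conditions for longer paths and some other trees~\cite{CCN,CL,HMNTW}.

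We show that neither classification problem has an effective solution, even among the sparsest connected graphs for which it makes sense. Cycles, degrees and connectivity always refer to the underlying undirected graph. Note that a quasirandom-forcing graph must contain a cycle, since a forest has the same limit density in all regular tournaments.

\begin{theorem}
\label{thm:forcing}
There is an integer $\Delta$ such that no algorithm decides whether a given connected oriented graph with exactly one cycle and maximum degree at most $\Delta$ is quasirandom-forcing. In fact, the quasirandom-forcing graphs in this class are not recursively enumerable.
\end{theorem}

\begin{theorem}
\label{thm:trees}
There is an integer $\Delta$ such that no algorithm decides whether a given oriented tree with maximum degree at most $\Delta$ is tournament Sidorenko. In fact, the tournament Sidorenko trees in this class are not recursively enumerable.
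\end{theorem}

Consequently, every sound method whose proofs can be checked mechanically fails on some quasirandom-forcing graph with one cycle and on some tournament Sidorenko tree. This applies to flag algebras and to any formalization of spectral or entropy arguments. We do not settle decidability for cycles without attached trees. However, we observe in Section~\ref{sec:concl} that their quasirandom-forcing orientations are recursively enumerable, so the attached trees are necessary for the second statement of Theorem~\ref{thm:forcing}.

Hatami and Norine~\cite{HN} proved that linear inequalities between graph densities are undecidable. Analogous results were obtained for weighted graphs by Blekherman, Raymond and Wei~\cite{BRW} and for tournaments by Chen, Lin, Ma and Wei~\cite{CLMW}. In these theorems, the input is an arbitrary combination of densities, and its coefficients encode a Diophantine equation. We also start from Diophantine equations, but our problems have no coefficients to choose: the density of one graph is compared with its density in the random tournament.

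Most of the paper is therefore devoted to encoding an arbitrary inequality in a single tree. The density of a tree can be expanded around the random tournament in terms of signed densities of forests. If the tree is tournament Sidorenko, then the first non-constant term is non-negative. Theorem~\ref{thm:represent} says that this is the only restriction on that term. The main difficulty is to cancel all terms of lower order. We do this with a nilpotent group generated by the trees of Zhao and Zhou.

Section~\ref{sec:prelim} sets up the notation and constructs special paths and cycles. In Section~\ref{sec:general}, we show that any finite part of the expansion can be prescribed. In Section~\ref{sec:positive}, we control the rest of the expansion and construct tournament Sidorenko trees and quasirandom-forcing graphs. Theorems~\ref{thm:forcing} and~\ref{thm:trees} are deduced in Section~\ref{sec:negative}, and Section~\ref{sec:concl} returns to cycles.

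\section{Preliminaries}
\label{sec:prelim}

We work with limits of tournaments; see~\cite{GIKK,Lov,ZZ}. Such a limit is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. It will be convenient to use $A=2W-1$ and to let the measure vary. A \emph{model} is a pair $(A,\lambda)$, where $\lambda$ is a probability measure on a standard Borel space and $A$ is a measurable antisymmetric kernel on this space with values in $[-1,1]$. For an oriented graph $H$, with $|H|$ vertices, let
\[t(H)=\int\prod_{uv\in E(H)}A(x_u,x_v)\,d\lambda^{|H|}\quad\mbox{and}\quad
  z(H)=\int\prod_{uv\in E(H)}\bigl(1+A(x_u,x_v)\bigr)\,d\lambda^{|H|}.\]
Both are functions of the model, and $z(H)$ is the sum of $t(H')$ over all spanning subgraphs $H'$ of $H$. Reversing an edge changes the sign of $t(H)$. The graph $H$ is tournament Sidorenko if and only if $z(H)\ge1$ in every model. It is quasirandom-forcing if and only if $z(H)=1$ implies that $A=0$ almost everywhere.

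We also regard $A$ as an operator on $L_2(\lambda)$. Its non-zero eigenvalues come in conjugate pairs, so its norm is at most $2^{-1/2}$. Throughout the paper,
\[d=A1,\qquad \nu=\|d\|_2\qquad\mbox{and}\qquad B(x,y)=A(x,y)-d(x)+d(y).\]
We have $\int d=0$, and $B$ is the compression of $A$ to the functions with integral zero.

If $F$ is a rooted oriented forest, then $[F]$ is the function obtained from the integral defining $t(F)$ by leaving the variable of the root free. Let $\PP_k$ and $\RR_k$ be the real spans of $t(F)$ and $[F]$, respectively, over forests with $k$ edges. We identify expressions that agree in every model. The algebras $\PP=\bigoplus\PP_k\subseteq\RR=\bigoplus\RR_k$ are graded by the \emph{degree} $k$. The following test for equality is implicit in~\cite{ZZ}.

\begin{proposition}
\label{prop:identity}
The linear relations among the functions $t(H)$ are spanned by rational ones, and it is decidable whether a given rational relation holds.
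\end{proposition}

\begin{proof}
Add isolated vertices so that all graphs involved have vertex set $\{1,\ldots,k\}$. A combination of their densities vanishes if and only if its integrand, symmetrized over all permutations of the vertices, is the zero polynomial in the variables $A(x_i,x_j)$, $i<j$. Sufficiency is clear. For necessity, take models on $k$ points with masses $\lambda_1,\ldots,\lambda_k$ and extract the coefficient of $\lambda_1\cdots\lambda_k$.
\end{proof}

\subsection{Operations with trees}

Every tournament with $2^{n-1}$ vertices contains a transitive one with $n$ vertices. So, for every oriented forest $F$, the function $z(F)$ is bounded away from zero, and we set $\ell(F)=\log z(F)$. For a rooted oriented tree $T$, let $f_T$ be the function obtained from the integral defining $z(T)$ by leaving the root free and dividing by $z(T)$. It is a probability density with respect to $\lambda$.

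If the roots of $T$ and $T'$ are joined by an edge, then the resulting tree $T''$ satisfies
\begin{equation}
\ell(T'')=\ell(T)+\ell(T')+\log\bigl(1\pm\langle f_T,Af_{T'}\rangle\bigr),\label{eq:join}
\end{equation}
where the sign depends on the direction of the edge. When $T'$ is a copy of $T$, the last term vanishes. This operation is the \emph{mirroring} from~\cite{ZZ}. A tree is \emph{impartial} if $z(T)=1$ in every model, and mirroring preserves this property. By repeatedly mirroring at the last vertex of a path, we obtain impartial paths $I_j$ with $2^j$ vertices, each an initial segment of the next.

Let $H[T]$ be obtained by attaching a copy of $T$, by its root, to every vertex of $H$. Then
\begin{equation}
z(H[T])=z(T)^{|H|}\cdot z(H)(A,f_T\lambda),\label{eq:subst}
\end{equation}
where the last factor is evaluated in the model $(A,f_T\lambda)$.

The functions $\ell(F)$ and $f_T$ have Taylor expansions in $A$, whose parts of degree $k$ lie in $\PP_k$ and $\RR_k$, respectively. A subscript such as ${<}N$ denotes truncation by degree. The next proposition is the usual locality of cluster expansions.

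\begin{proposition}
\label{prop:local}
The part of degree $k$ of $\ell(F)$ is a sum over the subtrees of $F$ with at most $k$ edges, in which each summand depends only on $k$ and the subtree.
\end{proposition}

\begin{proof}
Multiply $A$ by a separate variable on each edge. The coefficient of a monomial in $\log z(F)$ depends only on the subgraph formed by the edges appearing in it. It vanishes if this subgraph is disconnected, because $z$ is multiplicative over components.
\end{proof}

\subsection{Folded paths and cycles}

We need a path and a cycle whose expansions start in a high degree. They are obtained by the paperfolding substitution, which turns out to act as Graeffe's root squaring. A similar symmetry of tridiagonal sign matrices was found by Chandler-Wilde and Davies~\cite{CD}. Put $m_n=\|A^n1\|_2^2$ and $\tau_n=\tr(-A^2)^n$. Note that $\tau_n>0$ unless $A=0$.

\begin{lemma}
\label{lm:fold}
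For every power of two $L\ge2$, there are an oriented path $Z_L$ and an oriented cycle $C_L$ of length $2L$ such that
\[z(Z_L)=1+p_L\qquad\mbox{and}\qquad z(C_L)=1+\tau_L,\]
where $p_L\in\PP_{2L}$ and $p_L\ge\nu^{2L}$.
\end{lemma}

\begin{proof}
The number $\langle1,A^k1\rangle$ is zero for odd $k$ and equals $(-1)^nm_n$ for $k=2n$. So, if $H$ is an oriented path or an oriented even cycle, the expansion over subgraphs expresses $z(H)$ as a polynomial in the $m_n$ and $\tau_n$, as in~\cite{GIKK}.

\emph{Fold} $H$ by replacing each vertex with a new edge, directing the new edges alternately forward and backward. Expand the density of the folded graph over the old edges only. A maximal path of $k$ chosen old edges now contributes $\langle1,X_0AX_1\cdots AX_k1\rangle$ in place of $\langle1,A^k1\rangle$, where $X_i$ has kernel $1+\sigma(-1)^iA$ and $\sigma=\pm1$. Now expand the $X_i$. Unless the constant kernel is chosen exactly once, the resulting term has a factor $\langle1,A^j1\rangle$ with $j$ odd. The remaining terms add up to
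\[\sigma^k(-1)^{k(k-1)/2}\sum_{i=0}^k(-1)^im_im_{k-i}.\]
This is zero for odd $k$. For $k=2n$, it equals $(-1)^nm'_n$, where $m'_n=\sum_i(-1)^im_im_{2n-i}$. Similarly, if all old edges of a cycle of length $2n$ are chosen, then only the term with no constant kernel survives, and it equals $(-1)^n\tau_{2n}$. Thus folding substitutes $m'_n$ for $m_n$ and $\tau_{2n}$ for $\tau_n$.

Let $G(y)=\sum_{n\ge0}m_ny^n$, and define $p_n\in\PP_{2n}$ by $\log G(y)=\sum_{n\ge1}p_ny^n/n$. Since $\sum m'_ny^{2n}=G(y)G(-y)$, folding turns $p_n$ into $p_{2n}$. The path with two edges directed away from its middle vertex has $z=1+p_1$. The four-cycle formed by two directed two-edge paths with a common start and a common end has $z=1+\tau_2$. Repeated folding gives $Z_L$ and $C_L$.

Finally, decompose $\langle1,A^{2n}1\rangle$ according to the first return to the space of constant functions. This gives $m_n=\sum_{i=1}^n\beta_im_{n-i}$, where $\beta_i=\|B^{i-1}d\|_2^2\ge0$. Hence $\log G(y)=\sum_{k\ge1}(\sum_i\beta_iy^i)^k/k$, and so $p_L\ge\beta_1^L=\nu^{2L}$.
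\end{proof}

\section{General analysis}
\label{sec:general}

By a \emph{combination}, we mean from now on a linear combination of the functions $\ell(T)$, over oriented trees $T$, with non-negative coefficients. Combinations with integer coefficients are exactly the functions $\ell(F)$ of forests. This section is devoted to the following theorem.

\begin{theorem}
\label{thm:cone}
For every $n$ and every $P\in\PP_1\oplus\cdots\oplus\PP_n$, there is a combination $c$ with $c_{\le n}=P$.
\end{theorem}

Throughout the section, we fix $n$ and discard all terms of degree greater than $n$. Let $\GG$ be the affine space of all $f=1+f_1+\cdots+f_n$ with $f_k\in\RR_k$ and $\int f_k=0$. For $g\in\GG$ and $P\in\RR$, let $P^g\in\RR$ be the result of evaluating $P$ in $(A,g\lambda)$. This is well defined, since $g$ is a positive probability density when $A$ is scaled down sufficiently. Define
\[f\circ g=f^g\cdot g,\]
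which corresponds to changing the measure first by $g$ and then by $f$.

If $P\in\RR_k$, then $P^g-P$ has only terms of degree greater than $k$. So $(f\circ g)_k$ equals $f_k+g_k$ plus a polynomial function of the parts of smaller degree. It follows that $\GG$ is a group with polynomial product and inverse. It acts faithfully on $\RR_{\le n}$ by the unipotent maps $P\mapsto P^gg$, so it is a unipotent real algebraic group.

Let $\MM\subseteq\GG$ consist of the functions $f_U$ of rooted impartial trees $U$. It is a monoid, because $U[U']$ is impartial by \eqref{eq:subst} and $f_{U[U']}=f_U\circ f_{U'}$. Let $\Gamma$ be the group generated by $\MM$, and let $\MC$ be the Zariski closure of $\MM$ in $\GG$. We use two classical facts, valid for every submonoid of a unipotent real algebraic group.
\begin{itemize}
\item[(N1)] For every $\gamma\in\Gamma$, there is $f\in\MM$ with $\gamma\circ f\in\MM$.
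\item[(N2)] The set $\MC$ is a group, and $\MC=\mathcal K\circ\Gamma$ for a compact set $\mathcal K$.
\end{itemize}
The first follows from Mal'cev's identity~\cite{Mal}: in a nilpotent group, iterating $(x,y)\mapsto(xy,yx)$ eventually gives two equal elements. Hence any two elements of $\MM$ have a common right multiple, and $\Gamma=\MM\MM^{-1}$. For the second, a Zariski closed submonoid of an algebraic group is a group, and a Zariski dense subgroup of a unipotent real algebraic group is cocompact~\cite[Theorem~2.1]{Rag}.

Write $\nor(h)=h/\int h$. For $f,g\in\GG$ and $\sigma=\pm1$, define
\[f*_\sigma g=\nor\bigl(f\cdot(1+\sigma Ag)\bigr).\]
This describes the change of $f_T$ when a new branch is attached to the root. Although impartial trees are rare, the next lemma shows that $\MC$ contains $f_T$ for every rooted tree $T$.

\begin{lemma}
\label{lm:closed}
If $f,g\in\MC$ and $\sigma=\pm1$, then $f*_\sigma g\in\MC$.
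\end{lemma}

\begin{proof}
We first show that, for $f\in\MC$ and any $g\in\GG$,
\begin{equation}
g*_{-\sigma}f\in\MC\quad\mbox{implies}\quad f*_\sigma g\in\MC.\label{eq:reroot}
\end{equation}
Consider the polynomial map $\Phi(h)=1*_\sigma\nor\bigl(h/(1-\sigma d)\bigr)$ on $\GG$. The element $1-\sigma d\in\MM$ corresponds to a single edge. Each $h\in\MM\circ(1-\sigma d)$ therefore comes from an impartial tree whose root is adjacent to a leaf contributing the factor $1-\sigma d$. Moving the root to this leaf changes $h$ to $\Phi(h)$, so $\Phi(h)\in\MM$. Since $\MM\circ(1-\sigma d)$ is Zariski dense in the group $\MC$, we get $\Phi(\MC)\subseteq\MC$. This proves \eqref{eq:reroot} for $f=1$. The general case follows by applying this to $g\circ f^{-1}$, because $(f*_\sigma g)\circ h=(f\circ h)*_\sigma(g\circ h)$ for all $f,g,h\in\GG$.

We now prove by induction on $k$ that, for all $f,g\in\MC$ and both signs, $f*_\sigma g$ agrees with an element of $\MC$ up to degree $k$. This is trivial for $k=0$. Suppose that $h\in\MC$ agrees with $g*_{-\sigma}f$ up to degree $k$. Then $g'=\nor\bigl(h/(1-\sigma Af)\bigr)$ agrees with $g$ up to degree $k$, and $g'*_{-\sigma}f=h$. By \eqref{eq:reroot}, we have $f*_\sigma g'\in\MC$. As $A$ raises the degree by one, this element agrees with $f*_\sigma g$ up to degree $k+1$.
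\end{proof}

Let $\delta_s$ be the automorphism of $\GG$ that replaces $A$ with $A/s$. Let $\LL$ be the set of all limits of convergent sequences $(\delta_sg_s)_{s\in\mathbb N}$ with $g_s\in\MC$. Since $\delta_s$ contracts compact sets to $1$, fact (N2) allows us to take $g_s\in\Gamma$. Clearly $1\in\LL$. Applying Lemma~\ref{lm:closed} $s$ times with the positive sign, or $s^2$ times with each sign, we see that
\begin{equation}
f,g\in\LL\quad\mbox{implies}\quad\nor\bigl(fe^{Ag}\bigr)\in\LL\quad\mbox{and}\quad\nor\bigl(fe^{-(Ag)^2}\bigr)\in\LL.\label{eq:limits}
\end{equation}

\begin{lemma}
\label{lm:span}
The elements $\langle d,f_{n-1}\rangle$ with $f\in\LL$ span $\PP_n$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the span of $\LL$. Let $\HH$ be the span of $\PP$ and of all $Af$ and $(Af)^2$ with $f\in\LL$. Passing to the subsequence $(g_{js})_{s\in\mathbb N}$ shows that $\LL$ is invariant under replacing $A$ with $jA$, for every $j\in\mathbb N$. So $\mathcal S$ and $\HH$ are graded subspaces.

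For $h\in\HH$, the element $f=\nor(e^h)$ satisfies $f\in\mathcal S$ and $(Af)^2\in\HH$. Indeed, adding an element of $\PP$ to $h$ does not change $f$. By \eqref{eq:limits}, both conditions hold when $h$ is a sum of elements $Ag$ and $-(Ag)^2$ with $g\in\LL$. They are polynomial conditions on $h$, so they extend to the span.

For $r\ge1$, let $w(h_1,\ldots,h_r)$ be the \emph{Wick product}, that is, the coefficient of $y_1\cdots y_r$ in $f=\nor(\exp\sum y_ih_i)$. It is multilinear over $\PP$ and has integral zero. It equals $h_1\cdots h_r$ plus terms having a factor $\int\prod_{i\in I}h_i$ with $I\ne\emptyset$. Suppose that all $h_i$ lie in $\HH$, and put $\psi=w(h_1,\ldots,h_r)$. Then
\begin{equation}
\psi\in\mathcal S\qquad\mbox{and}\qquad B\psi=A\psi+\langle d,\psi\rangle\in\HH.\label{eq:wick1}
\end{equation}
Next extract the coefficient of $y_1\cdots y_r$ from $(Af)^2=(d-\langle d,f\rangle+Bf)^2$ and discard the part coming from $\langle d,f\rangle^2\in\PP$. This gives
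\begin{equation}
-2\langle d,\psi\rangle d+\rho\in\HH,\label{eq:wick2}
\end{equation}
where $\rho$ is multilinear in $h_1,\ldots,h_r$ and each of its terms contains an additional application of $B$.

Replacing $A$ with $d(x)-d(y)+sB(x,y)$ preserves $d$ and multiplies $B$ by $s$. So every element of $\RR_k$ splits uniquely into parts that are homogeneous in $B$, and these lie in $\RR_k$. The non-zero part with the smallest degree in $B$ is its \emph{initial part}. The initial parts of the elements of a subspace of $\RR_k$ span a space of the same dimension. It is therefore enough to show that the initial parts of the elements of $\langle d,\mathcal S\rangle\cap\PP_n$ span $\PP_n$.

Call an element \emph{initial} if it is zero or the initial part of a homogeneous element of $\HH$. By \eqref{eq:wick1} and \eqref{eq:wick2}, if $\psi$ is a Wick product of initial elements, then $B\psi$ and $\langle d,\psi\rangle d$ are initial. Moreover, $\langle d,\psi\rangle$ is zero or the initial part of a homogeneous element of $\langle d,\mathcal S\rangle$.

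Let $T$ be a rooted tree with at least one edge, directed away from the root. Define $\psi_T$ recursively as a Wick product with one argument for each child of the root. The argument is $d$ if the child is a leaf, and otherwise it is $B\psi_{T'}$, where $T'$ is the subtree rooted at the child. Put $\kappa_T=\langle d,\psi_T\rangle$. By induction, $\psi_T-[T]$ lies in the ideal of $\RR$ generated by the elements of $\PP$ of positive degree. Hence $\kappa_T$ equals the density of $T$ with a leaf added at the root, plus a polynomial in densities of smaller trees. Since $\PP_1=0$, the elements $\kappa_T$ generate the algebra $\PP$.

Suppose that $P$ is a product of elements $\kappa_T$ and that $Pd$ is initial. This holds for the empty product. In the recursion defining $\psi_T$, replace $d$ with $Pd$ at one leaf. This shows that $P\psi_T$ is a Wick product of initial elements. So $P\kappa_Td$ is initial, and $P\kappa_T$ is zero or the initial part of a homogeneous element of $\langle d,\mathcal S\rangle$. By induction, the latter holds for every non-empty product of the generators, as required.
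\end{proof}

We are ready to prove the main result of this section.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We use induction on $n$, the case $n=1$ being trivial. Let $\mathcal C$ be the convex cone of the truncations $c_{\le n}$ of combinations. By the induction hypothesis, it suffices to show that $\PP_n\subseteq\mathcal C$.

Fix $f\in\LL$ and a sign $\sigma$, and choose $\gamma_s\in\Gamma$ with $\delta_s\gamma_s\to f$. The part of degree $k$ of $\log(1+\sigma\langle d,\gamma_s\rangle)$ is $s^{k-1}(\sigma\langle d,f_{k-1}\rangle+o(1))$. Apply the induction hypothesis to the vectors of a basis of $\PP_1\oplus\cdots\oplus\PP_{n-1}$ and to their negatives. This gives combinations $c_s$, involving a fixed finite set of trees and having coefficients $O(s^{n-2})$, such that
\[P_s=\log(1+\sigma\langle d,\gamma_s\rangle)+c_s\]
lies in $\PP_n$. Then $s^{1-n}P_s\to\sigma\langle d,f_{n-1}\rangle$.

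By (N1), for each $s$ there are rooted impartial trees $U$ and $U'$ with $\gamma_s\circ f_U=f_{U'}$. A change of measure does not affect an element of the top degree $n$, so
\[P_s=P_s^{f_U}=\log\bigl(1+\sigma\langle f_{U'},Af_U\rangle\bigr)+c_s^{f_U}.\]
The first summand lies in $\mathcal C$ by \eqref{eq:join}. So does the second, because $\ell(T)^{f_U}=\ell(T[U])$ by \eqref{eq:subst}. Thus the closure of $\mathcal C\cap\PP_n$ contains $\pm\langle d,f_{n-1}\rangle$ for all $f\in\LL$. By Lemma~\ref{lm:span}, the convex cone $\mathcal C\cap\PP_n$ is dense in the finite-dimensional space $\PP_n$, and hence equal to it.
\end{proof}

\section{Positive results}
\label{sec:positive}

A \emph{form of order $k\ge2$} is a rational linear combination of the functions $t(F)$, where $F$ ranges over oriented forests with $k$ vertices, none of them isolated. The \emph{$\eps$-dilution} of a model is obtained by multiplying $\lambda$ by $\eps$ and adding a point $*$ of mass $1-\eps$ with $A(*,\cdot)=0$. In the $\eps$-dilution, $z(H)$ is a polynomial in $\eps$. The coefficient of $\eps^i$ is the sum of $t(H')$ over the subgraphs $H'$ with $i$ vertices, none of them isolated. We say that $H$ \emph{represents} a form $Q$ of order $k$ if there is a rational $a>0$ such that, for every model, this polynomial is
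\[1+aQ\eps^k+O(\eps^{k+1}).\]

\begin{theorem}
\label{thm:represent}
The following statements are equivalent for a form $Q$ of order $k$.
\begin{itemize}
\item[(a)] $Q\ge0$ in every model.
\item[(b)] Some tournament Sidorenko tree represents $Q$.
\item[(c)] Some quasirandom-forcing graph $C_L[T]$, where $T$ is a rooted oriented tree and $C_L$ is a cycle from Lemma~\ref{lm:fold}, represents $Q$.
\end{itemize}
Moreover, the graphs in (b) and (c) can be chosen with maximum degree bounded by a function of $k$.
\end{theorem}

The terms of high degree, which Theorem~\ref{thm:cone} does not control, must be dominated by a term of intermediate degree. We first achieve this for nearly regular tournaments, which may be far from quasirandom. A statement holds \emph{for small $\nu$} if there is $\nu_0>0$ such that it holds in every model with $\nu\le\nu_0$.

\subsection{Densities of large forests}

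Fix a positive integer $M$, put $N=16M^2$, and define
\[\Pi=\sum_{M\le e(T)\le2M}\bigl\|[T]\bigr\|_2^2\in\PP_{2M}\oplus\cdots\oplus\PP_{4M},\]
where the sum is over rooted oriented trees. A \emph{dumbbell} is a tree obtained from two rooted trees, each with at most $2M$ edges, by joining their roots with a path. The two rooted trees are its \emph{ends}.

\begin{lemma}
\label{lm:large}
We have $\nu^{2M}\le\Pi$, and $\|[T]\|_2^2\le\Pi$ for every rooted tree $T$ with at least $M$ edges. If $F$ is a forest with at least $N$ edges and no isolated vertex, then
\[|t(F)|\le\begin{cases}\Pi&\mbox{if $F$ is a star,}\\ 2^{3M-e(F)/2}\,\Pi&\mbox{if $F$ is a dumbbell, and}\\ \nu\Pi&\mbox{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Jensen's inequality for the spectral measure of $-A^2$ gives $\nu^{2M}\le m_M\le\Pi$. We repeatedly use $|[T]|\le1$ and $\|Ah\|_\infty\le\|h\|_1\le\|h\|_2$. These show that $\|[T]\|_2$ does not decrease when we delete a branch at the root, or delete a root of degree one and make its neighbor the root. In particular, $\|[T]\|_2\le\nu$ whenever $T$ has an edge. If $e(T)>2M$, then one of these operations leaves at least $M$ edges. Hence $\|[T]\|_2\le\sqrt\Pi$ whenever $e(T)\ge M$.

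A tree with $e\ge3$ edges is the union of two subtrees sharing one vertex, each with at least $e/3$ edges. So $|t(T)|\le\Pi$ if $e(T)\ge3M$. Suppose that $F$ is disconnected. Then it has a component with at least $3M$ edges, or it has more than $2M$ components. In both cases $|t(F)|\le\nu\Pi$.

Next consider a rooted tree $T$ with $e(T)\ge5M$ and $\|[T]\|_2>\nu\sqrt\Pi$. The factor of $[T]$ corresponding to a non-leaf child of the root is bounded by $\nu$. So there is at most one such child, as otherwise we could split off the smaller of two such branches. If there is none, then $[T]=\pm d^a$. If there is one, write $[T]=\pm d^aA^j[T']$, where $j\ge1$ and $T'$ is a single vertex or has a root of degree at least two. Then $a<M$, for otherwise $\|d^a\|_2\le\sqrt\Pi$. Also $e(T')\le2M$, for otherwise splitting off the smallest branch of $T'$ gives $\|[T']\|_1\le\nu\sqrt\Pi$. Consequently $j>2M$, and $\|A^j[T']\|_\infty\le\min\{\nu,\sqrt\Pi\}$.

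Now let $F$ be a tree with $|t(F)|>\nu\Pi$. Split it into two rooted trees with at least $5M$ edges each. By the Cauchy--Schwarz inequality, the previous paragraph applies to both. So $\pm t(F)$ is the integral of $d^a$ times at most two factors of the type $A^j[T']$. With no such factor, $F$ is a star. With one factor, $a\ge5M$ and $|t(F)|\le\nu\int d^{2M}\le\nu\Pi$, a contradiction. With two factors and $a\ge1$, we again get $|t(F)|\le\nu\Pi$. With two factors and $a=0$, the tree is a dumbbell.

Finally, if $F$ is a dumbbell with ends $T_1$ and $T_2$, then
\begin{equation}
|t(F)|=\bigl|\bigl\langle A^M[T_1],A^jA^M[T_2]\bigr\rangle\bigr|\quad\mbox{for some }j\ge e(F)-6M.\label{eq:dumbbell}
\end{equation}
The bound for dumbbells follows, since the norm of $A$ is at most $2^{-1/2}$.
\end{proof}

For a fixed forest $F$, we have $z(F)=1+O(\nu)$. Expand the logarithm up to the $N$-th power of $z(F)-1$ and apply Lemma~\ref{lm:large} to the disconnected terms and to the remainder. For small $\nu$, this yields
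\begin{equation}
\ell(F)=\ell(F)_{<N}+\sum_{T}t(T)+O(\nu\Pi),\label{eq:tail}
\end{equation}
where the sum is over the subtrees $T$ of $F$ with at least $N$ edges. In particular, $\ell(F)-\ell(F)_{<N}=O(\Pi)$.

Fix a norm $|\cdot|$ on $\mathcal V=\PP_1\oplus\cdots\oplus\PP_{N-1}$. Apply Theorem~\ref{thm:cone} to the vectors of a basis and to their negatives. For each $P\in\mathcal V$, we obtain a combination $c_P$ such that, for small $\nu$,
\begin{equation}
(c_P)_{<N}=P\qquad\mbox{and}\qquad c_P\ge P-C_0|P|\,\Pi.\label{eq:correct}
\end{equation}
Here, the constant $C_0$ and the finite set of trees used depend only on $M$. The loss in \eqref{eq:correct} may be large. The next lemma provides a way to compensate for it.

\begin{lemma}
\label{lm:penalty}
There is a combination $c^*$ such that $c^*_{<N}=\Pi$ and $c^*\ge\Pi/2$ for small $\nu$.
\end{lemma}

\begin{proof}
Call a function $G$ of the model \emph{attainable} if, for every $\eps>0$, there is a combination $c$ with $c_{<N}=0$ and $c\ge G-\eps\Pi$ for small $\nu$. Sums and positive multiples of attainable functions are attainable, and so is any function bounded above by an attainable one.

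We first show that $\int d^N$ is attainable. Let $F$ consist of two stars with $s$ edges, one directed outward and one inward, and let $P=\ell(F)_{<N}$. Proposition~\ref{prop:local} gives $|P|=O(s^{N-1})$. In \eqref{eq:tail}, the substars with an odd number of edges cancel and the others are non-negative. Hence, for each $s$ and for small $\nu$,
\[\ell(F)+c_{-P}\ge2\binom sN\int d^N-Cs^{N-1}\Pi,\]
with $C$ independent of $s$. Divide by $2\binom sN$ and take $s$ large.

Fix an impartial path $I$ with at least $N$ edges, rooted at its first vertex, and put $h=e(I)+2$. We next show that $\|A^h[T]\|_2^2$ is attainable for every rooted tree $T$. For a rooted tree $V$, let $\xi_V$ be the sum of $[V']$ over the subtrees $V'$ containing the root. By induction, $[T]$ lies in the span of the functions $\xi_V$. So it suffices to treat $\|A^h\xi_V\|_2^2$.

Mirror $I$ at its root $v$ a total of $s$ times, always directing the new edge away from $v$. In the resulting impartial tree $U$, the vertex $v$ has $s$ new neighbors $v_1,\ldots,v_s$, and a pendant copy of $I$ starts at each $v_i$. Join the last vertex of each of these $s$ paths to the root of a new copy of $V$ by an edge, called a \emph{link}. Let $U^+$ and $U^-$ be the trees obtained when all links are directed toward, respectively away from, the copies of $V$. Define $I^+$ and $I^-$ by extending $I$ in the same way. Since $\ell(U)=\ell(I)=0$, the function $G=\ell(U^+)+\ell(U^-)-s\ell(I^+)-s\ell(I^-)$ equals
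\[\sum_{\pm}\Bigl(\ell(U^\pm)-\ell(U)-s\bigl(\ell(I^\pm)-\ell(I)\bigr)\Bigr).\]

Apply Proposition~\ref{prop:local} and \eqref{eq:tail} to this expression. The subtrees of $U^\pm$ contained in $U$ or in one of the $s$ copies of $I^\pm$ cancel. Every other subtree contains a link and a whole copy of $I$, so $G_{<N}=0$. The subtrees with one link cancel between $U^+$ and $U^-$. A subtree containing the $i$-th and $j$-th links contains the path between them, which passes through $v_i$, $v$ and $v_j$. If it contains any other edge of $U$, then one of these three vertices has degree at least three and two branches with more than $2M$ edges. Such a subtree is neither a star nor a dumbbell, and contributes $O(\nu\Pi)$. For each sign and each pair $\{i,j\}$, the remaining subtrees contribute exactly $\|A^h\xi_V\|_2^2$. Thus
\[G=s(s-1)\|A^h\xi_V\|_2^2+O(\nu\Pi),\]
where the implicit constant may depend on $s$.

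Let $P=(\ell(I^+)+\ell(I^-))_{<N}$ and $c=\ell(U^+)+\ell(U^-)+sc_{-P}$. Then $c_{<N}=0$. For each $s$ and for small $\nu$,
\[c\ge s(s-1)\|A^h\xi_V\|_2^2-Cs\Pi,\]
with $C$ independent of $s$. Dividing by $s(s-1)$ proves attainability.

Finally, apply \eqref{eq:tail} to the trees in $c_\Pi$. Up to $O(\nu\Pi)$, the difference $c_\Pi-\Pi$ is a finite weighted sum of densities of stars and dumbbells with at least $N$ edges. The density of such a star is at most $\int d^N$ in absolute value. By \eqref{eq:dumbbell}, that of a dumbbell is at most $\|A^{M+1}[T]\|_2^2$ in absolute value, where $T$ is one of its ends. For every $\eps>0$, there is $C_\eps$ with $x^{M+1}\le\eps x^M+C_\eps x^h$ on $[0,1]$. The spectral theorem then gives
\[\|A^{M+1}[T]\|_2^2\le\eps\Pi+C_\eps\|A^h[T]\|_2^2.\]
Hence $c_\Pi\ge3\Pi/4-G'$ for small $\nu$, with $G'$ attainable. To obtain $c^*$, add a combination $c$ with $c_{<N}=0$ and $c\ge G'-\Pi/4$.
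\end{proof}

\subsection{Construction of the graphs}

We now turn a combination into a single tree.

\begin{lemma}
\label{lm:connect}
For every form $Q$ of order at most $M$, there are an oriented tree $T$ and positive integers $a$ and $b$ such that $\ell(T)_{<N}=aQ+b\Pi$ and $\ell(T)\ge aQ$ for small $\nu$. The maximum degree of $T$ is bounded by a function of $M$.
\end{lemma}

\begin{proof}
For a large integer $K$, the combination $c=c_Q+Kc^*$ satisfies $c_{<N}=Q+K\Pi$, and $c\ge Q+2\Pi$ for small $\nu$. By Proposition~\ref{prop:identity}, the first condition is a rational linear system in the coefficients of $c$. So we can perturb the coefficients to non-negative rationals while preserving it. By \eqref{eq:tail}, a small perturbation keeps $c\ge Q+\Pi$. Clearing denominators gives a forest $F$ and a positive integer $a_0$ with
\[\ell(F)_{<N}=a_0(Q+K\Pi)\qquad\mbox{and}\qquad\ell(F)\ge a_0(Q+\Pi)\quad\mbox{for small $\nu$.}\]
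The components of $F$ belong to a finite set depending only on $M$.

A \emph{tail} is a pendant path with $N$ edges, directed toward its leaf. If a tree $T'$ is rooted at the leaf of a tail, then $f_{T'}$ is obtained by applying the map $f\mapsto1*_{-1}f$ a total of $N$ times. So, up to degree $N$, it does not depend on the rest of $T'$. By \eqref{eq:join} and antisymmetry, joining two trees by an edge between leaves of tails adds their values of $\ell_{<N}$.

Let $F'$ be any forest, with arbitrarily rooted components $T_1,\ldots,T_m$. Define a tree $R_j(F')$ as follows. Take a directed path $u_1\cdots u_m$, add an edge from each $u_i$ to the first vertex of the path $I_j$ in a copy of $I_j[T_i]$, and attach two tails to $u_1$. By \eqref{eq:subst}, we have $\ell(I_j[T_i])=2^j\ell(T_i)$. Proposition~\ref{prop:local} shows that, for all large $j$,
\[\ell(R_j(F'))_{<N}=2^j\ell(F')_{<N}+J(F'),\]
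where $J(F')$ is independent of $j$. By Theorem~\ref{thm:cone}, the truncations $\ell_{<N}$ of trees with two tails therefore generate a dense convex cone in $\mathcal V$. This cone equals $\mathcal V$, and so it is generated by a finite set of such trees depending only on $M$. By rationality, there are a positive integer $q$ and trees $S_1,\ldots,S_r$ from this set, with repetitions allowed, such that $\sum\ell(S_i)_{<N}=-qJ(F)$.

Use the tails to join $S_1,\ldots,S_r$ and $q$ copies of $R_j(F)$ into a chain, and call the resulting tree $T^j$. Its maximum degree is bounded in terms of $M$, and $\ell(T^j)_{<N}=q2^j\ell(F)_{<N}$.

By \eqref{eq:tail} and Lemma~\ref{lm:large}, up to $O(\nu\Pi)$ the difference $\ell(T^j)-q2^j\ell(F)$ is a sum of densities of stars and dumbbells with at least $N$ edges. Each of these uses an edge outside the copies of the trees $I_j[T_i]$, and the number of such edges is independent of $j$. Moreover, balls of radius $e$ in $T^j$ have $O(e)$ vertices, uniformly in $j$. So the sum involves $O(1)$ stars and $O(e^2)$ dumbbells with $e$ edges. Since $\sum e^22^{-e/2}$ converges, Lemma~\ref{lm:large} gives a constant $C$ such that, for each large $j$ and for small $\nu$,
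\[\ell(T^j)\ge q2^ja_0(Q+\Pi)-C\Pi.\]
As $C$ is independent of $j$, we can take $T=T^j$ with $j$ large.
\end{proof}

It remains to deal with the models where $\nu$ is not small.

\begin{proof}[Proof of Theorem~\ref{thm:represent}]
Clearly (b) implies (a). Assume (c), and let $H=C_L[T]$. In a model with $d=0$ and $A\ne0$, such as the cyclic triangle, $z(H)=1+\tau_L>1$. If (a) fails, then $z(H)<1$ in a dilution of some model. As in~\cite{GIKK}, place these two models side by side, with masses $s$ and $1-s$ and with kernel zero between them. For some $s$, we get $z(H)=1$ and $A\ne0$, a contradiction. So (c) implies (a).

Assume (a). Apply Lemma~\ref{lm:connect} with $M=k$ to get a tree $T$ and $\nu_0\in(0,1)$ such that $\ell(T)\ge0$ whenever $\nu\le\nu_0$. Fix a power of two $L\ge k$. Let $Z$ be a path obtained by mirroring $Z_L$ at an end vertex $j$ times, and root it at an end vertex. By \eqref{eq:subst} and Lemma~\ref{lm:fold}, the tree $T^*=T[Z]$ satisfies
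\begin{equation}
\ell(T^*)=2^j|T|\log(1+p_L)+\ell(T)(A,f_Z\lambda).\label{eq:global}
\end{equation}

We claim that if $\nu\le1/10$, then $\|f_Y-1\|_2\le4\nu$ for every oriented path $Y$ rooted at an end vertex. Extending the path at its root changes $u=f_Y-1$ to
\[\frac{\sigma(d+Bu)}{1-\sigma\langle d,u\rangle},\qquad\mbox{where }\sigma=\pm1.\]
The claim follows by induction, because $(1+4/\sqrt2)/(1-4\nu^2)<4$. Consequently, the square of the parameter $\nu$ of the model $(A,f_Z\lambda)$ is
\[\int(Af_Z)^2f_Z\le\|Af_Z\|_2\|f_Z\|_2\le10\nu.\]
So the last term of \eqref{eq:global} is non-negative whenever $\nu\le\nu_0^2/10$, regardless of $j$. In the other models, this term is bounded below by a constant depending only on $T$, while $p_L\ge(\nu_0^2/10)^{2L}$. Hence, for large $j$, we have $z(T^*)\ge1$ in every model, with equality only if $\nu=0$.

Root $T^*$ arbitrarily and put $H=C_L[T^*]$. Then
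\[z(H)=z(T^*)^{2L}\bigl(1+\tau_L(A,f_{T^*}\lambda)\bigr).\]
If $z(H)=1$, then $z(T^*)=1$, so $d=0$ and $f_{T^*}=1$. It follows that $\tau_L=0$ and $A=0$. Thus $H$ is quasirandom-forcing.

Finally, consider the $\eps$-dilution of a model. The functions $f_Z$ and $f_{T^*}$ are uniformly $1+O(\eps)$. After changing the measure by either of them, the density of a graph $F$ without isolated vertices is $\eps^{|F|}(t(F)+O(\eps))$. In particular, $\Pi$, $p_L$ and $\tau_L$ are $O(\eps^{k+1})$, both before and after the change. Since $\ell(T)=aQ+O(\Pi)$ for small $\nu$, both $T^*$ and $H$ represent $Q$. Their maximum degrees exceed that of $T$ by at most three.
\end{proof}

\section{Negative results}
\label{sec:negative}

In this section, we encode Diophantine equations by forms. We follow the plan of Hatami and Norine~\cite{HN}, which is to find an inequality whose equality cases are indexed by integers. Since only forests are available to us, we take the integers from the spectrum of the transitive tournament.

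The \emph{transitive model} is the kernel $\operatorname{sgn}(x-y)$ on $[0,1]$ with the Lebesgue measure. The functions $e^{i\pi nx}$ with $n$ odd form an orthonormal basis of its eigenfunctions, with eigenvalues $2/(i\pi n)$. The bound $\nu^2\le1/3$ is well known; see~\cite{GIKK}. We need its stability version.

\begin{lemma}
\label{lm:stable}
Every model satisfies $\nu^2\le1/3$. If the model is on $[0,1]$ with the Lebesgue measure, then there is a measure-preserving relabeling $A_0$ of the transitive model with $\|A-A_0\|_2\le3(1/3-\nu^2)^{1/4}$.
\end{lemma}

\begin{proof}
Every model can be pulled back to $[0,1]$. Order the points by the value of $d$, breaking ties by the usual order, and let $r(x)$ be the measure of the set of points preceding $x$. Put $A_0(x,y)=\operatorname{sgn}(r(x)-r(y))$ and $d_0=A_01=2r-1$. Then
\[\nu^2=\frac12\iint A(x,y)(d(x)-d(y))\le\frac12\iint A_0(x,y)(d(x)-d(y))=\langle d,d_0\rangle\le\frac{\nu}{\sqrt3}.\]
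So $\delta=1/3-\nu^2\ge0$, and
\[\iint|A_0-A|\cdot|r(x)-r(y)|=\langle d_0-d,d_0\rangle\le\delta.\]
Hence $\|A-A_0\|_1\le4s+\delta/s$ for every $s>0$. Optimizing over $s$ gives $\|A-A_0\|_2^2\le2\|A-A_0\|_1\le8\sqrt\delta$.
\end{proof}

Let $\varphi$ be an integer polynomial in $r\ge1$ variables with degree at most $D\ge1$, and define the polynomial
\[\widetilde\varphi(\theta_0,\ldots,\theta_r)=(\theta_1\cdots\theta_r)^D\varphi(\theta_0/\theta_1,\ldots,\theta_0/\theta_r).\]
A \emph{decorated model} is a model together with bounded measurable functions $\xi_0,\ldots,\xi_r$ and $\xi'_0,\ldots,\xi'_r$. Put $a_i=\int\xi'_i$ and $\theta_i=2a_i/(1+a_i^2)\in[-1,1]$. For a positive integer $K$, define
\begin{align*}
E&=\frac13-\nu^2+\widetilde\varphi(\theta)^2+\sum_{i=0}^r\Bigl(\bigl(\|\xi_i\|_2^2-1\bigr)^2+\|A^2\xi_i+\theta_i^2\xi_i\|_2^2\Bigr),\\
R_K&=KE-(2\theta_0-1)(\theta_0\cdots\theta_r)^{8D}.
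\end{align*}
An \emph{odd zero} of $\varphi$ is a zero all of whose coordinates are odd integers.

\begin{lemma}
\label{lm:decorated}
If $\varphi$ has an odd zero, then the transitive model has decorations with values in $[-2,2]$ such that $R_K<0$ for all $K$. Otherwise, there is $K$ such that $R_K\ge0$ in every decorated model.
\end{lemma}

\begin{proof}
Given an odd zero $(n_1,\ldots,n_r)$, put $n_0=1$ and $\xi_i(x)=\sqrt2\cos(\pi n_ix)$. Choose constants $\xi'_i\in[-1,1]$ with $\theta_i=2/(\pi n_i)$. Then $E=0$ and $R_K<0$.

Conversely, suppose that $R_K<0$ in a decorated model, which we may take on $[0,1]$ with the Lebesgue measure. Assume that $K$ is large in terms of $\varphi$; all implicit constants below depend only on $\varphi$. Since $E\ge0$, we have $\theta_0>1/2$ and $\Theta=|\theta_0\cdots\theta_r|>0$. Moreover, $E<\eta^8$, where $\eta=K^{-1/8}\Theta^D$.

By Lemma~\ref{lm:stable} and the definition of $E$, we have $\|(A_0^2+\theta_i^2)\xi_i\|_2=O(\eta^2)$ and $\|\xi_i\|_2\ge1/2$. So $\theta_i^2$ is within $O(\eta^2)$ of the spectrum of $-A_0^2$. Therefore $\theta_i$ is within $O(\eta)$ of a number $\theta_i^*$ that is zero or equals $2/(\pi n_i)$ for an odd integer $n_i$. Since $\eta\le K^{-1/8}|\theta_i|$, we get $|\theta_i^*|\ge|\theta_i|/2$ for all $i$, and $n_0=1$. Hence
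\[2^{-rD}\Theta^D|\varphi(n_1,\ldots,n_r)|\le|\widetilde\varphi(\theta^*)|\le|\widetilde\varphi(\theta)|+O(\eta)=O(K^{-1/8}\Theta^D).\]
The integer $\varphi(n_1,\ldots,n_r)$ must be zero.
\end{proof}

We next remove the decorations by expressing them through rooted trees.

\begin{lemma}
\label{lm:encode}
Given $\varphi$ and $K$, one can compute a form $Q_{\varphi,K}$, of order bounded in terms of $r$ and $D$, so that the following holds. The polynomial $\varphi$ has no odd zero if and only if there is $K$ such that $Q_{\varphi,K}\ge0$ in every model.
\end{lemma}

\begin{proof}
In a model with $\int d^3\ne0$, put $\rho=\int d^2/\int d^3$ and $y=\rho d$. Let $m=2r+2$. Choose distinct rationals $v_0,\ldots,v_m\in[-1/2,1/2]$ with $\sum v_j=0$ and $\sum v_j^3\ne0$. The \emph{auxiliary model} is the kernel $A(i,j)=v_i-v_j$ on $\{0,\ldots,m\}$ with the uniform measure. In this model, $\rho$ has a rational value $\rho_0\ne0$, and $y$ takes distinct rational values $y_0,\ldots,y_m$. Choose a rational $\beta>0$, different from all $y_j$, so small that the Vandermonde system
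\begin{equation}
\frac{\rho_0}{m+1}\sum_{j=0}^mb_jy_j^i=\beta u_i,\qquad i=0,\ldots,m,\label{eq:vand}
\end{equation}
has its solution $b$ in $[-1,1]^{m+1}$ for every $u\in[-2,2]^{m+1}$.

In a general model, define
\[g=y^2\prod_{j=0}^m(y-y_j)^2,\qquad\mu=\nor(g)\lambda\qquad\mbox{and}\qquad\zeta_i=\frac\rho\beta A(y^i)\quad\mbox{for }i=1,\ldots,m.\]
These are defined when $\int d^3\ne0$ and $\int g\ne0$. Evaluate $R_K$ in the model $(A,\mu)$ decorated by $\zeta_1,\ldots,\zeta_m$.

The result is a quotient $Q'/Q''$ of two forms of the same order. Indeed, $R_K$ is built from $\mu$-densities of trees whose vertices carry products of decorations. If such a tree has $v$ vertices, then its integral with respect to $g\lambda$ lies in the rational span of the terms $\rho^{|T|-v}t(T)$, where $T$ is a tree. Each of these trees has an edge, because $g$ is divisible by $y^2$. The same applies to $\int g$, with $v=1$. Since $\int d^2$ and $\int d^3$ have orders three and four, dividing by $(\int g)^v$ gives a quotient of forms of the same order.

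The only other denominators are the positive numbers $1+a_i^2$. So we can arrange that $Q''$ vanishes exactly when $\int d^3=0$ or $\int g=0$. Put $Q_{\varphi,K}=Q'Q''$. This form is computable, and its order is bounded in terms of $r$ and $D$. It has the sign of $R_K$ when the decorated model is defined, and it is zero otherwise. If $\varphi$ has no odd zero, then it is non-negative for some $K$ by Lemma~\ref{lm:decorated}.

Suppose that $\varphi$ has an odd zero, and take the decorations from Lemma~\ref{lm:decorated}. Form the disjoint union of the auxiliary model, with mass $1-\eps$, and the transitive model, with mass $\eps$. For a point $x$ of the latter, put $A(x,j)=-A(j,x)=b_j$, where $b$ solves \eqref{eq:vand} with $u_0=1$ and with $u_1,\ldots,u_m$ being the values of the decorations at $x$.

On the auxiliary part, $y(j)=y_j+O(\eps)$ and so $g=O(\eps^2)$. On the transitive part, $y=\beta+O(\eps)$, so $g$ tends uniformly to a positive constant as $\eps\to0$. Hence $\mu$ converges in total variation to the Lebesgue measure on the transitive part. The functions $\zeta_i$ stay bounded and converge uniformly on this part to the prescribed decorations. So, for each $K$, we have $R_K<0$ and $Q_{\varphi,K}<0$ when $\eps$ is small.
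\end{proof}

The main results now follow.

\begin{proof}[Proof of Theorems~\ref{thm:forcing} and~\ref{thm:trees}]
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is an integer polynomial $\psi(n,x_1,\ldots,x_r)$ such that the set $X$ of all $n\in\mathbb N$ for which $\psi(n,\cdot)$ has no integer zero is not recursively enumerable. Substitute $(x_i-1)/2$ for $x_i$ and clear denominators. This gives a computable sequence of polynomials $\varphi_n$, with a fixed number of variables and bounded degree, such that $n\in X$ if and only if $\varphi_n$ has no odd zero.

The forms $Q_{\varphi_n,K}$ have bounded order. Let $\Delta$ be the corresponding degree bound from Theorem~\ref{thm:represent}. By that theorem and Lemma~\ref{lm:encode}, $n\in X$ if and only if $Q_{\varphi_n,K}$ is represented, for some $K$, by a tournament Sidorenko tree with maximum degree at most $\Delta$. The same holds with quasirandom-forcing graphs $C_L[T]$ in place of tournament Sidorenko trees.

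By Proposition~\ref{prop:identity}, we can check whether a given graph represents a given form with a given constant $a$. We can also check whether it is of the type $C_L[T]$. So an enumeration of either family in the two theorems would give an enumeration of $X$, which is impossible.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

We close by comparing Theorem~\ref{thm:forcing} with the case of cycles. The density of a cycle depends only on spectral data, and this yields a finite certificate for every quasirandom-forcing orientation.

\begin{proposition}
\label{prop:cycles}
The quasirandom-forcing orientations of cycles are recursively enumerable.
\end{proposition}

\begin{proof}
By~\cite{GIKK}, it suffices to consider an orientation $C$ of a cycle of even length $2n$. Write $z(C)=1\pm G$, where $G=P(m_1,\ldots,m_{n-1})+\tau_n$ and $P$ is a polynomial with no constant term. By the interpolation used in the proof of Theorem~\ref{thm:represent}, $C$ is quasirandom-forcing if and only if $G>0$ whenever $A\ne0$.

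Put $r=(2n)^{-2}$, and consider first the models in which the spectrum of $-A^2$ lies in $[0,r]$. By Carath\'eodory's theorem, there are $x_1,\ldots,x_n\in[0,r]$ and weights $w_i\ge0$ with sum one such that $m_k=\sum w_ix_i^k$ for $k<n$ and $\tau_n\ge2\sum x_i^n$. Conversely, any such data are realized, with equality, by a block diagonal antisymmetric matrix of size $2n$ and a unit vector. After rotating this vector to the constant one and multiplying the matrix by $2n$, we obtain a model on $2n$ points. So the positivity of $G$ on the non-zero models under consideration is a first-order statement about the reals, which is decidable by Tarski's theorem.

If this statement holds, then $C$ is quasirandom-forcing if and only if the minimum of $\max\{G,r^2-\tau_2\}$ over the compact space of tournament limits is positive. This minimum can be computed to any precision using the weak regularity lemma~\cite{Lov}, so its positivity is eventually detected.
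\end{proof}

If $z(C)-1$ takes both signs, then this is witnessed by finite rational models. So the only obstacle to an algorithm for cycles is an orientation for which $z(C)-1$ does not change sign but vanishes in a non-zero model.

\begin{problem}
Is every tournament Sidorenko or tournament anti-Sidorenko orientation of an even cycle quasirandom-forcing?
\end{problem}

Theorem~\ref{thm:cone} treats both signs alike. The proof of Lemma~\ref{lm:penalty} does not, since it produces large positive squares only. So our argument leaves the following open.

\begin{problem}
Is it decidable whether an oriented tree is tournament anti-Sidorenko?
\end{problem}

\end{document}
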